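\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Af}{{}_{\cA}\f}
\newcommand{\dotU}{\dot{U}}
\newcommand{\AU}{{}_{\cA}\dot{U}}
\newcommand{\dotB}{\dot{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dia}{\mathbin{\diamondsuit}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fsl}{\mathfrak{sl}}
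\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Canonical bases for modified quantum supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct canonical bases for the modified quantum supergroups of
all symmetrizable Kac--Moody superalgebras of anisotropic type, with
no bar-consistency assumption, and of a class of superalgebras with
isotropic simple roots. This covers the basic Lie superalgebras of
defect at most one, including $F(4)$, $G(3)$ and $D(2,1;\alpha)$ for
rational $\alpha$. In anisotropic type we determine exactly when the
basis is bar-invariant and when its covering version has positive
structure constants.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's canonical basis of a modified quantum group $\dotU$ is
characterized by its action on the tensor products of a lowest weight
module and a highest weight module \cite{Lu}. Clark and Wang
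\cite{CW} found such a basis for $\osp(1|2)$, and observed that its
structure constants become positive when the super sign is replaced
by a parameter $\pi$ with $\pi^2=1$. Building on \cite{CHW1, CFLW},
Clark \cite{Cl1} extended the basis to the Kac--Moody superalgebras
which are {\em anisotropic} (no simple root is isotropic) and {\em
bar-consistent} (the parity of a simple root is that of half its
square length). The only finite-dimensional ones are the
$\osp(1|2n)$. For ordinary quantum groups of symmetric type,
Lusztig's positivity conjecture for $\dotU$ was recently proved by
Fang and He \cite{FH1, FH2}.

In this paper we remove bar-consistency and admit isotropic simple
roots. We require only that the simple roots have nonnegative square
lengths and nonpositive mutual products, with the usual integrality
conditions. Theorem~\ref{th:CB} gives a canonical basis of $\dotU$ in
this generality; as in \cite{Cl1}, its elements are determined up to
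the factor $\pi$. In particular we obtain bar-invariant canonical
bases for the modified quantum supergroups of
\[
\fsl(m|1),\quad \osp(2|2n),\quad \osp(3|2n),\quad \osp(m|2),\quad
D(2,1;\alpha),\quad F(4),\quad G(3),
\]
where $\alpha\in\Q\setminus\{0,-1\}$. Canonical bases of the {\em
half} algebras were known for the first two families \cite{CHW2, DG,
Cl2}, and the extension to the modified algebra of $\gl(m|1)$ was
proposed in \cite{Cl2}. For the other families we know of no earlier
canonical basis even for the half algebra, though crystal bases of
certain modules appear in \cite{Zo, Su, Kw}. We prove nothing for
basic Lie superalgebras of higher defect, such as $\gl(2|2)$.

In general our basis consists of the integral lifts of a crystal
basis which are regular at both $q=\infty$ and $q=0$, and these lifts
need not be bar-invariant. For a connected anisotropic datum with an
odd root, we show that they are bar-invariant if and only if the
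datum is bar-consistent (Theorem~\ref{th:bar}). At $\pi=-1$ their
real parts nevertheless form a bar-invariant basis over
$\Z[\sqrt{-1}][q^{\pm1}]$, compatible with the same tensor products,
for every anisotropic datum (Theorem~\ref{th:real}).

We also find the exact range of the positivity noticed in \cite{CW}.
For a connected anisotropic datum, the structure constants lie in
$\N[\pi,q^{\pm1}]$ if and only if the Cartan matrix is symmetric and
all simple roots have the same parity (Theorem~\ref{th:pos}).
Sufficiency is deduced from the preprint \cite{FH2}, which is used
nowhere else. For necessity we exhibit a negative structure constant
of Lusztig's own basis for {\em every} non-symmetric Cartan matrix,
including $B_2$. Examples in particular types, such as $G_2$ and
$C_3$, were found earlier by S.~Yamane and Tsuchioka \cite{Ts}.

Crystal bases in anisotropic type were obtained in \cite{Je, CHW1}
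from Kashiwara's grand loop \cite{Ka1}. We use instead a short
induction based on the commutation of left and right Kashiwara
operators, with the ordinary theory in rank two as input. On the
level of crystals, this interplay goes back to \cite{Ka2, KS}. The
passage to a global basis adapts \cite[\S7]{Ka1}, and the passage to
$\dotU$ follows \cite[Chapters~23--25]{Lu}. The use of $\sqrt{\pi}$,
and the twist in Section~\ref{sec:covering}, come from \cite{FL,
CFLW}.

Here is the plan. Section~\ref{sec:alg} introduces the algebras.
Sections~\ref{sec:crystal} and \ref{sec:half} construct the crystal
basis and the canonical basis of the half algebra, and
Section~\ref{sec:mod} treats tensor products and $\dotU$.
Section~\ref{sec:bar} concerns bar-invariance and
Section~\ref{sec:covering} positivity.

\section{Structures of quantum supergroups}\label{sec:alg}

\subsection{Cartan data}

A {\em datum} consists of a finite set $I$, a parity $p:I\to\{0,1\}$,
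an integer matrix $(a_{ij})$, and positive integers $d_i$ with
greatest common divisor $1$, such that $d_ia_{ij}=d_ja_{ji}$ and
\begin{enumerate}
\item $a_{ii}\in\{0,2\}$, and $a_{ij}\le0$ for $i\ne j$;
\item if $a_{ii}=0$, then $p(i)=1$;
\item if $a_{ii}=2$ and $p(i)=1$, then $a_{ij}$ is even for all $j$.
\end{enumerate}
These are Borcherds super data; cf.\ \cite{BKM}. We call $i$ {\em
real} if $a_{ii}=2$ and {\em isotropic} otherwise. The datum is {\em
anisotropic} if every $i$ is real. Put $o(i)=1$ if $i$ is odd and
real, and $o(i)=0$ otherwise. The datum is {\em consistent} if either
$o=0$, or $o(i)\equiv d_i\pmod 2$ for all $i$. For an anisotropic
datum with an odd vertex this is the bar-consistency of \cite{CHW1}.

For $\nu=\sum\nu_jj\in\Z[I]$ put $\langle i,\nu\rangle=\sum_j
a_{ij}\nu_j$ and $p(\nu)=\sum\nu_jp(j)$. The {\em height} of $\nu$ is
$\sum\nu_j$.

\begin{example}\label{ex:basic}
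The following have consistent data. For $\fsl(m|1)$, $\osp(2|2n)$,
$\osp(m|2)$ with $m\ge3$, $F(4)$ and $G(3)$, take the distinguished
simple system. It has one isotropic root, and the other simple roots
are even with square lengths of one sign; thus $o=0$. The same holds
for $D(2,1;\alpha)$ with $\alpha\in\Q_{>0}$, and the $S_3$-symmetry
reduces any rational $\alpha\ne0,-1$ to this case. For $\osp(3|2n)$
take $\epsilon-\delta_1,\delta_1-\delta_2,\dots,\delta_n$ with
$(d_i)=(2,\dots,2,1)$. Omitting the first root gives $\osp(1|2n)$.
\end{example}

\subsection{Scalars}

Let $\Lambda=\Z[t]/(t^2+1)$ (the {\em super case}). For anisotropic
data we also allow $\Lambda=\Z[t]/(t^4-1)$ (the {\em covering case})
and its quotient $\Z$ at $t=1$ (the {\em classical case}). Put
\[
\pi=t^2,\qquad \cA=\Lambda[q,q^{-1}],\qquad
\cO=\Lambda[[q^{-1}]],\qquad R=\Lambda((q^{-1})).
\]
The bar-involution of $\cA$ sends $q\mapsto q^{-1}$ and $t\mapsto
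t^{-1}$. Put
\[
t_i=t^{o(i)},\qquad q_i=q^{d_i},\qquad v_i=t_iq_i,\qquad
[n]_i=\frac{v_i^n-v_i^{-n}}{v_i-v_i^{-1}}.
\]
Then $[n]_i$ is bar-invariant, and it is a unit of $R$ if $n\ne0$.
Define a symmetric bicharacter on $\Z[I]$ by
$\chi(i,j)=\pi^{p(i)p(j)}q_i^{a_{ij}}$. Condition (3) gives
\[
\chi(i,\nu)=s_i(\nu)\,v_i^{\langle i,\nu\rangle}
\qquad\text{with } s_i(\nu)\in\{1,\pi\}.
\]
We have $\chi(i,i)=v_i^2$ for real $i$ and $\chi(i,i)=-1$ for
isotropic $i$. We work over $R$ in order to use Nakayama's lemma. The
integral forms are the same as over rational functions.

\subsection{Algebra $\f$}

Grade the free $R$-algebra on $\theta_i$ $(i\in I)$ by
$|\theta_i|=i$. Define operators $\ell_i,r_i$ by
$\ell_i(\theta_j)=r_i(\theta_j)=\delta_{ij}$ and
\[
\ell_i(xy)=\ell_i(x)y+\chi(i,|x|)\,x\ell_i(y),\qquad
r_i(xy)=\chi(i,|y|)\,r_i(x)y+xr_i(y).
\]
As in \cite[1.2]{Lu}, there is a symmetric bilinear form with
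$(1,1)=1$ and
\[
(\theta_ix,y)=(1-v_i^{-2})^{-1}(x,\ell_iy),\qquad
(x\theta_i,y)=(1-v_i^{-2})^{-1}(x,r_iy).
\]
Let $\f=\bigoplus_\nu\f_\nu$ be the quotient by its radical; this is
the half quantum supergroup (cf.\ \cite{Ya}). An element of nonzero
degree vanishes in $\f$ if and only if all $\ell_i$ kill it, and
likewise for the $r_i$. Hence $\theta_i^2=0$ for isotropic $i$, and
$\theta_i\theta_j=\chi(i,j)\theta_j\theta_i$ if $a_{ij}=0$.

Let $\Af$ be the $\cA$-algebra generated by the
$\theta_i^{(a)}=\theta_i^a/[a]_i^!$. It is stable under $\ell_i$ and
$r_i$. On words we have $\ell_i(x)=\chi(i,|x|-i)\ov{r_i(x)}$, so
$\Af$ has a bar-involution fixing every $\theta_i^{(a)}$.

Given integers $\la_i$, define operators on $\f$ by
$K_ix=v_i^{\la_i}\chi(i,|x|)^{-1}x$ and
\begin{equation}\label{eq:Verma}
F_ix=\theta_ix,\qquad
E_ix=\frac{K_i\ell_i(x)-v_i^{-\la_i}r_i(x)}{v_i-v_i^{-1}}.
\end{equation}
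This is the Verma module. The product rules for $\ell_i,r_i$ give
\begin{equation}\label{eq:EF}
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}}.
\end{equation}
If $\la_i\ge0$, then $\f\theta_i^{\la_i+1}$ is a submodule. For real
$i$, the sign $s=s_i(\nu)$ is constant on a string of degrees $\nu+\Z
i$. On that string $sE_i,F_i,sK_i$ satisfy the relations of
$U_{v_i}(\fsl(2))$.

\subsection{Algebra $\dotU$}

Fix a lattice $X\supset\Z[I]$ and a surjective homomorphism
$X\to\Z^I$, $\zeta\mapsto(\zeta_i)$, which restricts to
$\nu\mapsto(\langle i,\nu\rangle)$ on $\Z[I]$. A weight $\la$ is {\em
dominant} if all $\la_i\ge0$. The $R$-algebra $\dotU$ is generated by
orthogonal idempotents $1_\zeta$ $(\zeta\in X)$ and elements
$\sE_i1_\zeta=1_{\zeta+i}\sE_i$, $F_i1_\zeta=1_{\zeta-i}F_i$. The
$\sE_i$, and also the $F_i$, satisfy the relations of the $\theta_i$
in $\f$, and
\[
(\sE_iF_j-\pi^{p(i)p(j)}F_j\sE_i)1_\zeta
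=\delta_{ij}\frac{(t_i^2q_i)^{\zeta_i}-q_i^{-\zeta_i}}
{t_i^2q_i-q_i^{-1}}\,1_\zeta .
\]
For $\osp(1|2)$ these are the relations of \cite{CW}. Let $\AU$ be
the $\cA$-subalgebra generated by the divided powers. The relations
involve $t$ only through $\pi$, so $t\mapsto-t$ defines an
automorphism $\gamma$ of $\f$ and of $\dotU$ fixing the generators
(outside the classical case). The fixed ring $\dotU^\pi$ of $\gamma$
in $\AU$ is the usual integral form over $\Z[\pi,q^{\pm1}]$.

Choose a base point $\zeta$ in a coset of $\Z[I]$, and for
$\nu\in\Z[I]$ put
\begin{equation}\label{eq:rescale}
E_i1_{\zeta+\nu}=\pi^{p(i)(1+p(\nu))}t_i^{1-\zeta_i}\,\sE_i1_{\zeta+\nu},
\qquad K_i1_{\zeta+\nu}=v_i^{\zeta_i}\chi(i,\nu)1_{\zeta+\nu}.
\end{equation}
The commutator relation becomes \eqref{eq:EF}. All words of a given
degree are rescaled by the same factor, so the $E_i$ satisfy the
relations of $\f$. These relations are bar-invariant. Hence $\AU$ has
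a bar-involution fixing the idempotents and the divided powers of the
$E_i$ and $F_i$. Moving the base point by $\nu_0$ multiplies $E_i$ by
$s_i(\nu_0)$, so the involution does not depend on it. {\em In
discussing $\dotU1_\zeta$ we take $\zeta$ as the base point.} For
$x\in\f$, we obtain $x^+$ and $x^-$ by substituting $E_i$ and $F_i$
for $\theta_i$.

\section{Crystal basis of $\f$}\label{sec:crystal}

\subsection{Kashiwara operators}

Since $\ell_i\theta_i=\chi(i,i)\theta_i\ell_i+1$, every $x\in\f$ is
uniquely a sum $\sum_a\theta_i^{(a)}x_a$ with $x_a\in\ker\ell_i$,
where $a\le1$ for isotropic $i$. We call the $x_a$ the {\em
components} of $x$. The formula
$\ell_i(\theta_i^{(a)}x_a)=v_i^{a-1}\theta_i^{(a-1)}x_a$ shows that
components of elements of $\Af$ lie in $\Af$, and that
\begin{equation}\label{eq:form}
(x,y)=\sum_a(x_a,y_a)\prod_{k=1}^a(1-v_i^{-2k})^{-1}.
\end{equation}
Put $\tf_ix=\sum\theta_i^{(a+1)}x_a$ and
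$\te_ix=\sum_{a\ge1}\theta_i^{(a-1)}x_a$. For isotropic $i$ this means
$\tf_ix=\theta_ix$ and $\te_i=\ell_i$. Define $\tf_i^*,\te_i^*$ in
the same way from $r_i$ and right multiplication.

If $i\neq j$, then $\ell_i$ and left multiplication by $\theta_i$
commute with $r_j$ and right multiplication by $\theta_j$. Therefore
\begin{equation}\label{eq:commute}
\te_i,\tf_i\ \text{ commute with }\ \te_j^*,\tf_j^*\ \text{ on $\f$,
for } i\ne j.
\end{equation}

\subsection{A single vertex}

Fix $i$. To handle $i=j$ we use graded models $M_n$ $(n\ge0)$ over
$\Z((v^{-1}))$. They are spanned by vectors $z_{a,c}$ of degree
$a+c$, and carry left and right multiplication by $\theta$, operators
$\ell,r$, and a form as above with $(z_{0,0},z_{0,0})=1$.

For real $i$, take Lusztig's algebra $\f$ for the Cartan matrix
$\left(\begin{smallmatrix}2&-n\\-n&2\end{smallmatrix}\right)$. Let
$M_n$ be spanned by the $z_{a,c}=\theta_1^{(a)}\theta_2\theta_1^{(c)}$,
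with $\theta=\theta_1$, and equip it with its canonical basis.

For isotropic $i$ and $n>0$, let $M_n$ have the basis
$z_{a,c}=\theta^az_{0,0}\theta^c$ $(a,c\in\{0,1\})$, with
$\theta^2=0$ and
\[
\ell z_{0,0}=0,\quad \ell z_{1,0}=z_{0,0},\quad
\ell z_{0,1}=v^{-n}z_{0,0},\quad \ell z_{1,1}=z_{0,1}-v^{-n}z_{1,0}.
\]
The formulas for $r$ are obtained by exchanging the two indices. For
$n=0$ impose $z_{1,0}=z_{0,1}$ and $z_{1,1}=0$.

Let $L_n$ be the $\Z[[v^{-1}]]$-span of the basis, and let $B_n$ be
the image of the basis in $L_n/v^{-1}L_n$. The following hold.
\begin{enumerate}
\item[(M1)] $B_n$ is orthonormal. The operators $\te,\tf,\te^*,\tf^*$
preserve $L_n$ and $B_n\cup\{0\}$. For $z,z'\in B_n$ we have $\te
z=z'$ if and only if $\tf z'=z$, and likewise with stars.
\item[(M2)] Each $z\in B_n$ of positive degree lies in $\tf
B_n\cup\tf^*B_n$.
\item[(M3)] $\tf\tf^*B_n\subset\tf^*B_n\cup\{0\}$ and $\tf^*\tf
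B_n\subset\tf B_n\cup\{0\}$.
\item[(M4)] $\te^*\tf^az_{0,0}\in v^{-1}L_n$ for $a\le n$.
\end{enumerate}
For isotropic $i$ these are read off from the formulas. For real $i$
they are properties of the ordinary crystal $B(\infty)$; see
\cite[Theorem~4 and \S\S5--6]{Ka1} and \cite[Theorems~2.1.1 and
2.2.1]{Ka2}.

Put $H_\nu=\f_\nu\cap\ker\ell_i\cap\ker r_i$. This is the orthogonal
complement of $\theta_i\f+\f\theta_i$ in $\f_\nu$.

\begin{lemma}\label{lem:model}
Let $0\ne x\in H_\nu$, $n=-\langle i,\nu\rangle$ and $s=s_i(\nu)$.
Then $n\ge0$, and there is a map $M_n\to\f$, $z\mapsto z[x]$, with
\[
v\mapsto v_i,\qquad z_{a,c}[x]=s^c\,\theta_i^{(a)}x\theta_i^{(c)}.
\]
It intertwines $\ell,r,\te,\tf,\te^*,\tf^*$ with
$\ell_i,sr_i,\te_i,\tf_i,s\te_i^*,s\tf_i^*$. For $x'\in H_{\nu'}$, the
pairing $(z[x],z'[x'])$ equals $(z,z')(x,x')$ if $\nu=\nu'$, and is
zero otherwise.
\end{lemma}

\begin{proof}
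For isotropic $i$ we have $n\ge0$ because all $a_{ij}\le0$. If $n=0$,
then $a_{ij}=0$ for all $j$ occurring in $\nu$, so
$\theta_ix=sx\theta_i$. The formulas for $\ell,r$ follow from the
product rules.

Let $i$ be real, and assume first that $n\ge0$. The product rule gives
\[
\ell_i(z_{a,c}[x])=v_i^{a-1}z_{a-1,c}[x]+v_i^{2a-n+c-1}z_{a,c-1}[x],
\]
and the mirror formula for $sr_i$. These are the formulas in the
model. So the map is defined and intertwines $\ell,r$ on the free span
of the symbols $z_{a,c}$. The relations of $M_n$ are stable under
$\ell,r$ and have degrees $k>n$. If one of them has nonzero image,
then one of least degree $k$ has nonzero image in $H_{\nu+ki}$. Thus
the map descends to $M_n$ provided that
\begin{equation}\label{eq:Hzero}
H_{\nu+ki}=0\qquad\text{for all }k>n.
\end{equation}

For $x=\theta_j$ with $j\neq i$ this holds, since
$\f_{j+ki}\subset\theta_i\f+\f\theta_i$. We obtain the Serre
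relations in $\f$. They show that left multiplication by $\theta_i$
is locally nilpotent on each $\f/\f\theta_i^c$.

Now suppose that $x\in H_\nu$ and $n<0$. In the Verma module with
$\la_i=0$ we have $E_i(\theta_i^{(a)}x)=s[n-a+1]_i\theta_i^{(a-1)}x$,
and the coefficient is a unit for $a\ge1$. Since
$\theta_i^{(a)}x\in\f\theta_i$ for large $a$, we get
$x\in\f\theta_i\cap\ker r_i=0$. So $H_\nu=0$ whenever $\langle
i,\nu\rangle>0$, which also proves \eqref{eq:Hzero} in general.

In both cases the map respects components, and hence the Kashiwara
operators. To compute the pairing, we may assume $\deg z\ge\deg z'$,
and then move all factors $\theta_i$ of $z[x]$ to the other side by
adjointness.
\end{proof}

\subsection{The crystal lattice}

A {\em monomial} is a vector obtained from $1$ or $\pi$ by applying
operators $\tf_i$ and $\tf_j^*$ in any order. Let $L=\bigoplus L_\nu$
be the $\cO$-span of the monomials, and let $B$ be the set of their
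nonzero classes in $L/q^{-1}L$. Let $B(H_\nu)$ be the set of elements
of $B$ which lie in the image of $L\cap H_\nu$.

\begin{prop}\label{prop:crystal}
\mbox{}
\begin{enumerate}
\item The operators $\te_i,\tf_i$ preserve $L$ and $B\cup\{0\}$. For
$b,b'\in B$ we have $\te_ib=b'$ if and only if $\tf_ib'=b$. Each $b$
of nonzero degree lies in some $\tf_iB$. The same holds with stars.
\item $(L,L)\subset\cO$. Representatives of $B$ modulo $\pi$ are
orthonormal, and any homogeneous lifts of them form an $\cO$-basis of
$L$ and an $R$-basis of $\f$.
\item For each $i$, the lattice $L$ is the orthogonal sum over $\nu$
of the spans of $L_n[L\cap H_\nu]$, where $n=-\langle i,\nu\rangle$.
The set $B(H_\nu)$ spans the image of $L\cap H_\nu$, and
$B=\bigsqcup_\nu B_n[B(H_\nu)]$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the height of the degree $\nu$, the case $\nu=0$
being clear. For each $i$ put
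$L^i=\tf_iL_{\nu-i}+\tf_i^*L_{\nu-i}\subset L_\nu$. Use (3) in degree
$\nu-i$, Lemma~\ref{lem:model}, (M2) and Nakayama's lemma. They show
that $L^i$ is spanned by the $z[x]$ with $z\in L_n$ of degree $k\ge1$
and $x\in L\cap H_{\nu-ki}$. So $L^i$ has a basis which is
orthonormal modulo $q^{-1}$, and the four operators with index $i$
between $L_{\nu-i}$ and $L^i$ obey (M1)--(M3).

We first show that every $b\in B$ of degree $\nu$ lies both in some
$\tf_iB$ and in some $\tf_j^*B$. This is clear in height one.
Otherwise suppose, by symmetry, that $b=\tf_ib'$. By induction
$b'=\tf_j^*b''$ for some $j$. Then $b\in\tf_j^*B$, by
\eqref{eq:commute} if $i\ne j$ and by (M3) if $i=j$. Nakayama's lemma
gives
\begin{equation}\label{eq:LR}
L_\nu=\sum_i\tf_iL_{\nu-i}=\sum_j\tf_j^*L_{\nu-j}.
\end{equation}

For $j\ne i$ we have
$\te_i\tf_j^*L_{\nu-j}=\tf_j^*\te_iL_{\nu-j}\subset L$. Also
$\te_iL^i\subset L$. Hence $\te_iL_\nu\subset L$. Writing
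$b=\tf_j^*b'$ and distinguishing the same two cases, we see that
either $\te_ib=0$, or $\te_ib\in B$ and $\tf_i\te_ib=b$.

Conversely, let $\tf_ib'=b\ne0$. If $i$ is real, then $\te_i\tf_i=1$.
If $i$ is isotropic, then $\tf_i^2=0$ forces $\te_ib'=0$, and we have
$\te_i\tf_i+\tf_i\te_i=1$. In either case $\te_ib=b'$. This and its
mirror image prove (1).

The components $x_a=(1-\tf_i\te_i)\te_i^ax$ of $x\in L$ lie in $L$,
up to the present height. By \eqref{eq:form} and induction,
\[
(\tf_ix,y)\equiv(x,\te_iy)\pmod{q^{-1}\cO}
\qquad(x\in L_{\nu-i},\ y\in L_\nu).
\]
With \eqref{eq:LR} and (1), this gives $(L_\nu,L_\nu)\subset\cO$,
$(b,b)=1$, and $(b,b')=0$ unless $b'\in\{b,\pi b\}$. Lifts of
representatives span $L_\nu$ by Nakayama's lemma, and their Gram
matrix is invertible. They span $\f_\nu=\sum_i\tf_i\f_{\nu-i}$ over
$R$. This proves (2).

Finally, $L^i$ is unimodular and spans $(\theta_i\f+\f\theta_i)_\nu$
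over $R$. So $L_\nu=L^i\oplus(L\cap H_\nu)$. By (2), an element of
$B$ outside $\tf_iB\cup\tf_i^*B$ is orthogonal to the image of $L^i$,
and hence lies in $B(H_\nu)$. This proves (3).
\end{proof}

Put $\ep_i(b)=\max\{a:\te_i^ab\ne0\}$, and define $\ep_i^*(b)$
similarly. Taking components shows that $L\cap\theta_i^a\f$ is a
direct summand of $L$, whose image modulo $q^{-1}$ is spanned by the
$b$ with $\ep_i(b)\ge a$. The same holds for $\f\theta_i^a$ and
$\ep_i^*$. From now on, bases and sums indexed by $B$ are taken over
representatives modulo $\pi$.

\section{Canonical basis of $\f$}\label{sec:half}

\subsection{Balanced modules}

Consider an $R$-module $N$ with an $\cO$-submodule $L(N)$, an
$\cA$-submodule ${}_\cA N$, and an antilinear involution of ${}_\cA
N$. Put
\[
\cE(N)=\{x\in{}_\cA N: x\in L(N),\ \ov x\in L(N)\}.
\]
Following Kashiwara, we call $N$ {\em balanced} if some finite set is
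a basis of each of $N$, $L(N)$, ${}_\cA N$ over the respective ring,
and has a bar-stable $\Lambda$-span. That span is then $\cE(N)$, since
$c\in\cA$ is constant if $c,\ov c\in\cO$. In particular $\cE(N)\to
L(N)/q^{-1}L(N)$ is bijective. We do not require the basis to be
bar-invariant.

\begin{lemma}\label{lem:ext}
Let $N'\subset N$ be a submodule such that $N'\cap{}_\cA N$ is
bar-stable. If $N'$ and $N/N'$ are balanced for the induced
structures, then so is $N$.
\end{lemma}

\begin{proof}
Lift an element of $\cE(N/N')$ to $x\in{}_\cA N$. Both $x$ and $\ov
x$ lie in $L(N)+N'$, and $N'=L(N')\oplus q\Lambda[q]\cE(N')$. So
there are $y,z\in q\Lambda[q]\cE(N')$ with $x-y,\ \ov x-z\in L(N)$.
Since $\ov y,\ov z\in L(N')$, we have $x-y-\ov z\in\cE(N)$. Thus
$\cE(N)\to\cE(N/N')$ is onto, with kernel $\cE(N')$. The basis of
$N'$ together with lifts of the basis of $N/N'$ has the required
properties.
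\end{proof}

\subsection{Lifting the crystal basis}

\begin{theorem}\label{th:half}
Each $\f_\nu$ is balanced. Let $G(b)\in\cE(\f_\nu)$ be the lift of
$b\in B$. Then $\theta_i^a\f$ is spanned by the $G(b)$ with
$\ep_i(b)\ge a$, and $\f\theta_i^a$ by those with $\ep_i^*(b)\ge a$.
\end{theorem}

\begin{proof}
We use induction on the height of $\nu\ne0$. For $a\ge1$ (only $a=1$
if $i$ is isotropic), multiplication by $\theta_i^{(a)}$ is an
isomorphism
\[
(\f/\theta_i\f)_{\nu-ai}\longrightarrow
(\theta_i^a\f/\theta_i^{a+1}\f)_\nu
\]
which matches lattices, integral forms and involutions. By induction
and Lemma~\ref{lem:ext}, each $(\theta_i^a\f)_\nu$ with $a\ge1$ is
balanced. So every $b$ with $\ep_i(b)=a\ge1$ has a unique lift
$G_i(b)\in\cE((\theta_i\f)_\nu)$, and
\begin{equation}\label{eq:lead}
G_i(b)\equiv\theta_i^{(a)}G(b_0)\pmod{\theta_i^{a+1}\f},
\qquad b_0=\te_i^ab.
\end{equation}
Similarly we have $G_k^*(b)\in\cE((\f\theta_k)_\nu)$ when
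$\ep_k^*(b)\ge1$.

We claim that $G_i(b)\in\f\theta_k$ whenever $\ep_k^*(b)\ge1$. First
we show that
\begin{equation}\label{eq:key}
\theta_i^{(a)}G(b_0)\in\f\theta_k+(\Af\cap\theta_i^{a+1}\f).
\end{equation}
If $\ep_k^*(b_0)\ge1$, then $G(b_0)\in\f\theta_k$ and we are done.
Otherwise $k=i$ by \eqref{eq:commute}. Then
Proposition~\ref{prop:crystal}(3) and (M2) give $b_0\in
B(H_{\nu-ai})$, and (M4) gives $a>n=-\langle i,\nu-ai\rangle$.

If $i$ is isotropic, then $n=0$ and $\theta_iG(b_0)=\pm
G(b_0)\theta_i$. If $i$ is real, regard $\f/\f\theta_i$ as an
integrable $U_{v_i}(\fsl(2))$-module by \eqref{eq:Verma} with
$\la_i=0$. The image $W$ of $\Af$ is stable under divided powers. In
such a module a vector of $W$ of weight $-m\leq0$ lies in $\sum_{c\ge
m}F_i^{(c)}W$; see \cite[Lemma~6.1.4]{Ka1}. Our vector has weight
$-m$ with $m=2a-n>a$. This proves \eqref{eq:key}.

We now prove the claim by descending induction on $a$. By
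\eqref{eq:lead}, \eqref{eq:key} and the inductive hypothesis,
\[
G_i(b)\equiv\sum_{\ep_i(b')>a,\ \ep_k^*(b')=0}c_{b'}G_i(b')
\pmod{\f\theta_k},\qquad c_{b'}\in\cA .
\]
In $\f/\f\theta_k$, the $G_i(b')$ in this sum are part of an
$\cO$-basis of the image of $L$. Their $\Lambda$-span is bar-stable,
being the image of $\cE((\theta_i^{a+1}\f)_\nu)$. Since
$\ep_k^*(b)\ge1$, we have $c_{b'}\in q^{-1}\cO$. Since
$\ov{G_i(b)}\in L$, we have $\ov{c_{b'}}\in\cO$. Hence $c_{b'}=0$,
and the claim follows.

By uniqueness, $G_i(b)=G_k^*(b)$ whenever both are defined. Every $b$
admits at least one $i$ and one $k$, so all these lifts are a single
element $G(b)$. The $G(b)$ form a basis of $L_\nu$ and of $\f_\nu$.
They span $\Af_\nu=\sum_i\Af_\nu\cap\theta_i\f$ over $\cA$. Their
$\Lambda$-span is $\sum_i\cE((\theta_i\f)_\nu)$, which is bar-stable.
\end{proof}

\begin{lemma}\label{lem:tri}
For a suitable order on $B$, the bar-involution is unitriangular in
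the basis $\{G(b)\}$. Moreover $\gamma G(b)=\pm G(b)$.
\end{lemma}

\begin{proof}
Take a sequence $i_1,i_2,\dots$ containing each index infinitely
often. Order $B$ lexicographically by the strings $(a_1,a_2,\dots)$,
where $a_1=\ep_{i_1}(b)$, $a_2=\ep_{i_2}(\te_{i_1}^{a_1}b)$, and so
on. We show by induction on height, for all sequences at once, that
$\ov{G(b)}-G(b)$ involves only $b'>b$. Any $b'$ whose first nonzero
entry occurs earlier than that of $b$ is larger than $b$. So we may
delete initial terms of the sequence and assume $a_1>0$. The
assertion then follows from \eqref{eq:lead} and the inductive
hypothesis for $b_0$ and $i_2,i_3,\dots$.

The map $\gamma$ preserves $\ker\ell_i$ and multiplies
$\theta_i^{(a)}$ by a sign. By induction it preserves $L$ and sends
$b$ to $\pm b$. It commutes with the bar-involution, so it preserves
$\cE(\f_\nu)$.
\end{proof}

\section{The modified superalgebra and its canonical basis}\label{sec:mod}

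\subsection{Tensor products}

Let $U$ be generated by $E_i,F_i$ and commuting $K_i^{\pm1}$. The
relations are \eqref{eq:EF}, those of $\f$ among the $E_i$ and among
the $F_i$, and
\[
K_iE_j=\chi(i,j)E_jK_i,\qquad K_iF_j=\chi(i,j)^{-1}F_jK_i.
\]
Since $\f$ is free with a unimodular form, the computations of
\cite[1.2, 3.1, 3.4]{Lu} apply with $\chi(i,j)$ in place of
$v^{i\cdot j}$. Thus \eqref{eq:Verma} defines a $U$-module, and $U$
has a coproduct, without super signs, given by
\begin{gather*}
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\\
\Delta K_i=K_i\otimes K_i .
\end{gather*}
The involution $\omega:E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$
reverses $\Delta$.

For dominant $\la$ let $V(\la)=\f/\sum_i\f\theta_i^{\la_i+1}$, with
highest weight vector $\eta$. By Theorem~\ref{th:half} it has the
basis $G(b)^-\eta$, where $b$ runs over
\[
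B(\la)=\{b\in B:\ep_i^*(b)\le\la_i\text{ for all }i\}.
\]
The other $G(b)^-$ kill $\eta$. Let $L(\la)$ be the image of $L$. In
the twist ${}^\omega V(\la)$ we write $\xi$ for $\eta$. Put
\[
N(\la,\mu)={}^\omega V(\la)\otimes V(\mu),\qquad
L(\la,\mu)=L(\la)\otimes L(\mu),\qquad \zeta=\mu-\la .
\]
Let ${}_\cA N(\la,\mu)$ be the $\cA$-span of the $G(b)^+\xi\otimes
G(b')^-\eta$. By \eqref{eq:rescale}, $N(\la,\mu)$ is a $\dotU$-module
with $\xi\otimes\eta$ of weight $\zeta$, and $\AU$ preserves ${}_\cA
N(\la,\mu)$.

\begin{remark}\label{rem:super}
Let $h_i$ act on a vector of weight $\zeta$ by $\zeta_i$. The super
tensor product used in \cite{CW} corresponds to
\[
\sE_i\mapsto\sE_i\otimes1+(t_i^2q_i)^{h_i}\otimes\sE_i,\qquad
F_i\mapsto F_i\otimes q_i^{-h_i}+1\otimes F_i.
\]
Substituting \eqref{eq:rescale} shows that $N(\la,\mu)$ is isomorphic
to it. The isomorphism multiplies $x^+\xi\otimes y^-\eta$ by
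$\pi^{p(\nu)p(\nu')}\prod_it_i^{-\mu_i\nu_i}$, where
$|x|=\nu=\sum\nu_ii$ and $|y|=\nu'$. The super tensor product is
defined over $\Z[\pi,q^{\pm1}]$. So $\gamma$ acts on $N(\la,\mu)$,
compatibly with $\dotU$, and multiplies each $G(b)^+\xi\otimes
G(b')^-\eta$ by a sign.
\end{remark}

For $x,y\in\f$ we have
\begin{equation}\label{eq:act}
x^+y^-(\xi\otimes\eta)=\sum x_{(1)}^+K_{|x_{(2)}|}\xi\otimes
x_{(2)}^+y^-\eta .
\end{equation}
Here $K_\nu=\prod K_i^{\nu_i}$, and $\sum x_{(1)}\otimes
x_{(2)}=x\otimes1+\sum_ir_i(x)\otimes\theta_i+\cdots$ is the twisted
coproduct of $x$. Let $\dotU_h$ and $N_h$ be spanned by the
$x^+y^-1_\zeta$ and by the $x^+\xi\otimes y^-\eta$, respectively,
where the heights of $x$ and $y$ have sum at most $h$.

The commutation formulas for divided powers show that the
$G(b)^+G(b')^-1_\zeta$ span $\AU1_\zeta$, and that $x^+y^-1_\zeta$
and $y^-x^+1_\zeta$ differ by terms of lower filtration. By
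\eqref{eq:act}, $x^+y^-(\xi\otimes\eta)$ and $x^+\xi\otimes y^-\eta$
also differ by lower terms. Hence $u\mapsto u(\xi\otimes\eta)$ maps
$\AU\cap\dotU_h$ onto ${}_\cA N(\la,\mu)\cap N_h$, bijectively if all
$\la_i,\mu_i\ge h$. Its kernel on $\AU1_\zeta$ is spanned by
\[
x^+G(b')^-1_\zeta\quad(b'\notin B(\mu)),\qquad
x^-G(b)^+1_\zeta\quad(b\notin B(\la)),\qquad x\in\Af .
\]
This kernel is bar-stable, so ${}_\cA N(\la,\mu)$ inherits an
involution. On $N_h/N_{h-1}$ it is the tensor product of the
involutions of the two factors. By Theorem~\ref{th:half} and
Lemma~\ref{lem:ext}, {\em each $N_h$ is balanced}. We write
$(b\dia b')_{\la,\mu}\in\bigcup_h\cE(N_h)$ for the lift of the class
of $G(b)^+\xi\otimes G(b')^-\eta$. It is zero unless $b\in B(\la)$
and $b'\in B(\mu)$. The nonzero lifts form the {\em canonical basis}
of $N(\la,\mu)$.

\subsection{Stability}

By the above description of the kernel, there is a $U$-map
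$\delta:N(\kappa,\kappa)\to R$ to the trivial module with
$\delta(\xi\otimes\eta)=1$.

\begin{lemma}\label{lem:stab}
Let $\kappa,\mu$ be dominant.
\begin{enumerate}
\item The $U$-map $V(\kappa+\mu)\to V(\kappa)\otimes V(\mu)$ with
$\eta\mapsto\eta\otimes\eta$ sends $L(\kappa+\mu)$ into
$L(\kappa)\otimes L(\mu)$.
\item $\delta(x^+\xi\otimes y^-\eta)\in q^{-1}\cO$ for $x,y\in L_\nu$
and $\nu\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $i$, let $\tilde E_i,\tilde F_i$ be Kashiwara's operators on
integrable $U_{v_i}(\fsl(2))$-modules. They are defined over $R$,
since only quantum integers have to be inverted. For isotropic $i$
put $\tilde F_i=F_i$. We claim that these operators preserve
$L(\la)$, and that
\begin{equation}\label{eq:compare}
\tilde F_i(x^-\eta)\equiv(\tf_ix)^-\eta\pmod{q^{-1}L(\la)}
\qquad(x\in L).
\end{equation}
For isotropic $i$ this is the definition. For ordinary quantum groups
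it is \cite[Theorems~2 and 5]{Ka1}. So it holds in
$M_n/M_n\theta_1^{\la_i+1}$, which is a sum of weight spaces of the
ordinary module of highest weight $(\la_i,1)$. For real $i$ and $x\in
L\cap H_\nu$, the map $z\mapsto z[x]^-\eta$ factors through this
quotient. By \eqref{eq:Verma} and Lemma~\ref{lem:model} it
intertwines $E_1,F_1$ with $sE_i,F_i$. The claim now follows from
Proposition~\ref{prop:crystal}(3). By \eqref{eq:LR},
\eqref{eq:compare} and Nakayama's lemma, $L(\la)$ is generated from
$\eta$ by the $\tilde F_i$.

(1) It suffices to show that $\tilde F_i$ preserves $L(\kappa)\otimes
L(\mu)$. Let $i$ be isotropic. Then $K_i$ acts on $\f_\nu^-\eta\subset
V(\mu)$ by $\pm v_i^{m}$ with $m=\mu_i-\langle i,\nu\rangle\ge0$, so
$\Delta F_i$ preserves the lattice.

Let $i$ be real. Each factor is a sum of strings spanned by vectors
$F_i^{(k)}w$, with $w$ in the lattice and $E_iw=0$. Take two strings,
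with signs $s,s'$, and multiply the $k$th vector of the first by
$(s')^k$. Then $ss'\Delta E_i$ and $\Delta F_i$ act by the ordinary
coproduct of $U_{v_i}(\fsl(2))$. The tensor product of two crystal
lattices is a crystal lattice \cite[Theorem~1]{Ka1},
\cite[20.2]{Lu}, which proves (1).

(2) We use induction on height, and may assume $y^-\eta\in\tilde
F_iL(\kappa)$. For isotropic $i$, invariance gives $\delta(w\otimes
F_iw')=-\delta(F_iw\otimes K_i^{-1}w')$. Here $K_i^{-1}$ acts by $\pm
v_i^{-m}$ with $m=\kappa_i-\langle i,\nu\rangle\ge0$. On the first
factor $F_i$ acts by the operator $E_i$ of \eqref{eq:Verma}, which
sends $L_\nu$ into $v_i^{m-1}L$. So we gain a factor $v_i^{-1}$.

For real $i$, write $x^+\xi=\sum_{k\ge0}E_i^{(k)}w_k$ and
$y^-\eta=\sum_{k\ge1}F_i^{(k)}w'_k$, where $w_k,w_k'$ lie in the
lattices and $F_iw_k=0=E_iw_k'$. By invariance, terms with different
$k$ pair to zero. Fix $k\geq1$, let $m\ge k$ be the $\fsl(2)$-weight
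of $w'_k$, and put $\delta_a=\delta(E_i^{(a)}w_k\otimes
F_i^{(a)}w_k')$. Invariance under $E_i$ gives
\[
[a]_i\,\delta_a=-v_i^{2a-2-m}[m-a+1]_i\,\delta_{a-1}\qquad(1\le a\le k).
\]
Thus $\delta_a\in v_i^{-1}\cO\,\delta_{a-1}$, while $\delta_0\in\cO$
by induction.
\end{proof}

\subsection{Canonical basis for $\dotU$}

\begin{theorem}\label{th:CB}
For any datum, any $\zeta\in X$ and any $b,b'\in B$, there is a unique
element $u=b\dia_\zeta b'$ of $\AU1_\zeta$ such that
\[
u(\xi\otimes\eta)\in G(b)^+\xi\otimes G(b')^-\eta+q^{-1}L(\la,\mu),
\qquad \ov u(\xi\otimes\eta)\in L(\la,\mu)
\]
for all dominant $\la,\mu$ with $\mu-\la=\zeta$. Moreover:
\begin{enumerate}
\item These elements form an $\cA$-basis $\dotB$ of $\AU$.
\item $(b\dia_\zeta b')(\xi\otimes\eta)=(b\dia b')_{\la,\mu}$. So the
nonzero images of $\dotB$ form the canonical basis of $N(\la,\mu)$.
\item The bar-involution is unitriangular in $\dotB$, with entries in
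$\Lambda$.
\item In the super and covering cases, each element of $\dotB$ lies
in $\dotU^\pi$ or in $t\dotU^\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
For dominant $\kappa$, Lemma~\ref{lem:stab}(1) and its twist by
$\omega$ give the first of the two $U$-maps
\[
N(\la+\kappa,\kappa+\mu)\longrightarrow
{}^\omega V(\la)\otimes{}^\omega V(\kappa)\otimes V(\kappa)\otimes V(\mu)
\xrightarrow{\,1\otimes\delta\otimes1\,}N(\la,\mu).
\]
Their composite $\tau$ sends $\xi\otimes\eta$ to $\xi\otimes\eta$. So
it preserves integral forms and filtrations, and commutes with the
involutions. By the formula for $\Delta$, the component of
$y^-(\eta\otimes\eta)$ in $\eta\otimes V(\mu)$ is $\eta\otimes
y^-\eta$. Likewise the component of $x^+(\xi\otimes\xi)$ in
${}^\omega V(\la)\otimes\xi$ is $x^+\xi\otimes\xi$. Hence
Lemma~\ref{lem:stab} gives
\[
\tau(x^+\xi\otimes y^-\eta)\equiv x^+\xi\otimes y^-\eta
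\pmod{q^{-1}L(\la,\mu)}\qquad(x,y\in L).
\]
By uniqueness of lifts, $\tau$ sends
$(b\dia b')_{\la+\kappa,\kappa+\mu}$ to $(b\dia b')_{\la,\mu}$.

Let $h$ be the sum of the heights of $b$ and $b'$. Choose $\la,\mu$
with all $\la_i,\mu_i\ge h$, and define $b\dia_\zeta
b'\in\AU\cap\dotU_h$ as the preimage of $(b\dia b')_{\la,\mu}$. Any
two pairs with difference $\zeta$ receive maps $\tau$ from a common
pair. So the definition is independent of the choice, and (2) holds.
Uniqueness and (1) follow from the isomorphisms $\dotU_h\cong N_h$
for large $\la,\mu$. Part (3) follows from Lemma~\ref{lem:tri},
applied to $N_h/N_{h-1}$. By Remark~\ref{rem:super} and uniqueness,
$\gamma(b\dia_\zeta b')=\pm\, b\dia_\zeta b'$, which is (4).
\end{proof}

Note that $b\dia_\zeta1=G(b)^+1_\zeta$. By uniqueness, the covering
basis specializes to the super basis, and at $t=1$ to Lusztig's basis
\cite[25.2.1]{Lu}. For $\osp(1|2)$, relation \eqref{eq:EF} is that of
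$\fsl(2)$ with $v=tq$, and we recover the basis of \cite{CW} up to
powers of $t$.

\section{The bar-involution}\label{sec:bar}

\subsection{Consistency}

For $x\in\f$ put $\deg x=\inf\{k:x\in q^kL\}$. Suppose that $i$ is
real and occurs at most once in $|w|$. Then $w=w_0+\theta_i\ell_i(w)$
with $\ell_i(w_0)=0$, and therefore
\begin{equation}\label{eq:one}
\theta_i^{(e)}w=\tf_i^{\,e}w+([e+1]_i-1)\,\tf_i^{\,e+1}\ell_i(w).
\end{equation}
There is a mirror formula for $w\theta_i^{(e)}$.

\begin{theorem}\label{th:bar}
If the datum is consistent, then every element of $\dotB$ is
bar-invariant. If it is connected, anisotropic and not consistent,
then in both the super and the covering case some $\ov{G(b)}$ is not
a scalar multiple of $G(b)$.
\end{theorem}

\begin{proof}
In the consistent case put $v=q$ if $o=0$, and $v=tq$ otherwise. Then
$v_i\in\{v^{d_i},\pi v^{d_i}\}$ for all $i$. So the constructions of
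$G(b)$ and $b\dia_\zeta b'$ can be carried out with $\Z[\pi]$ and $v$
in place of $\Lambda$ and $q$, and by uniqueness they give the same
elements. The matrix $C$ of the bar-involution thus has entries in
$\Z[\pi]$, which the involution fixes, so $C^2=1$. Since $C$ is
unitriangular and $\Z[\pi]$ is torsion-free, $C=1$.

Now suppose that the datum is connected, anisotropic and not
consistent. There are vertices $i,j$ such that
\begin{equation}\label{eq:odd}
o(i)\,g/d_i+o(j)\,g/d_j\ \text{ is odd},\qquad
g=\operatorname{lcm}(d_i,d_j).
\end{equation}
Indeed, if some odd vertex $i$ has $d_i$ even, take any $j$ with
$d_j$ odd. Otherwise take any odd vertex $i$ and an even vertex $j$
with $d_j$ odd.

Label a shortest path from $i$ to $j$ by $0,1,\dots,N$. Give the edge
$\{k,k+1\}$ the weight $m_k=-d_ka_{k,k+1}$, and let $g_k\in[0,m_k)$ be
the residue of $g$ modulo $m_k$. Define $e_k$ by
\[
d_ke_k=g_k+(m_{k-1}-g_{k-1}),
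\]
omitting the first summand for $k=N$ and the second for $k=0$. The
weight of an edge at $k$ is divisible by $d_k$, and by $2d_k$ if
$o(k)=1$. So $e_k\in\N$. If $o(k)=1$, then $e_k$ is even for $0<k<N$,
and $e_k\equiv g/d_k\pmod 2$ for $k=0,N$. By \eqref{eq:odd},
$\sum_ko(k)e_k$ is odd.

For a set $S$ of vertices of the path, let $m(S)$ be the total weight
of the edges meeting $S$. Put $D(S)=m(S)-\sum_{k\in S}d_ke_k$. Each
edge weight has been divided between its endpoints, so $D(S)\ge0$,
with equality for the whole path.

Let $P=\{0,2,4,\dots\}$ and $Q=\{1,3,5,\dots\}$ be the two classes of
vertices of the path. Within a class the generators commute up to
$\pi$, and we ignore powers of $\pi$ for the rest of the proof. For
disjoint sets $T,S$ put
\[
x_{T,S}=\prod_{k\in T\cap P}\theta_k^{(e_k)}
\prod_{k\in Q\setminus S}\theta_k
\prod_{k\in P\setminus S}\theta_k
\prod_{k\in T\cap Q}\theta_k^{(e_k)}.
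\]
We claim that $\deg x_{T,S}\le D(S)$. If $T$ is empty, then $x_{T,S}$
is a monomial and the claim holds. Let $k\notin T\cup S$. Applying
$\ell_k$ (if $k\in P$) or $r_k$ (if $k\in Q$) to $x_{T,S}$ gives
$q^{m(S)-m(S\cup k)}x_{T,S\cup k}$. By \eqref{eq:one} and induction on
$|T|$,
\[
\deg x_{T\cup k,S}\le\max\{D(S),\ d_ke_k+m(S)-m(S\cup k)+D(S\cup k)\}
=D(S).
\]

In particular $x=x_{P\cup Q,\emptyset}$ lies in $L$. So does the
monomial
\[
x'=\prod_{k\in P}\theta_k^{(e_k+1)}\prod_{k\in Q}\theta_k^{(e_k+1)}.
\]
Remove the letters of $P$ by adjointness. Each edge of the path
contributes a factor $q^{-m_k}$, and we find
\[
(x,x')=q^{-m(P\cup Q)}\prod_k[e_k+1]_k\,(x',x')
\equiv t^{\sum o(k)e_k}\pmod{q^{-1}\cO}.
\]
Both $x$ and $x'$ are integral and bar-invariant, so they are
$\Lambda$-combinations of the $G(b)$. If all $G(b)$ were
bar-invariant, the coefficients would be too. By orthonormality, so
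would be the constant term of $(x,x')$. But that term is an odd power
of $t$. Hence some $\ov{G(b)}\ne G(b)$, and by Lemma~\ref{lem:tri} the
two are not proportional.
\end{proof}

\begin{cor}
The modified quantum supergroup of each Lie superalgebra in
Example~\ref{ex:basic} has a bar-invariant canonical basis.
\end{cor}

\subsection{Real parts}

\begin{theorem}\label{th:real}
Let the datum be anisotropic and let $\Lambda=\Z[\sqrt{-1}]$. The
elements $\frac12(\beta+\ov\beta)$, for $\beta\in\dotB$, form a
bar-invariant $\cA$-basis of $\AU$. Such an element kills
$\xi\otimes\eta\in N(\la,\mu)$ exactly when $\beta$ does, and the
nonzero images form an $\cA$-basis of ${}_\cA N(\la,\mu)$.
\end{theorem}

\begin{proof}
Work first in the covering case. The bar-involution commutes with
$\gamma$. By Theorem~\ref{th:CB}(3) and (4), each entry of its matrix
therefore lies in $\Z[\pi]$ or in $t\Z[\pi]$. The off-diagonal
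entries vanish at $t=1$, since Lusztig's basis is bar-invariant. So
they are divisible by $1-\pi$, and they become even at $t=\sqrt{-1}$.
Thus the elements $\frac12(\beta+\ov\beta)$ are obtained from $\dotB$
by a unitriangular matrix over $\Lambda$. The remaining assertions
hold because the annihilator of $\xi\otimes\eta$ in $\AU$ is
bar-stable and is spanned by a subset of $\dotB$.
\end{proof}

\begin{example}
For $A^{(4)}(0,2)$ we have $a_{12}=a_{21}=-2$, $p(1)=0$ and $p(2)=1$.
By \eqref{eq:one}, the element
$\theta_1\theta_2\theta_1\theta_2-t\,\theta_1^{(2)}\theta_2^{(2)}$ is
one of the $G(b)$. At $t=\sqrt{-1}$ its real part is
$\theta_1\theta_2\theta_1\theta_2$.
\end{example}

\section{Positivity in the covering algebras}\label{sec:covering}

In this section the datum is anisotropic.

\subsection{The specialization $t=1$}

\begin{prop}\label{prop:neg}
If $(a_{ij})$ is not symmetric, then Lusztig's canonical basis of
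$\dotU$ has a nonzero structure constant in $-\N[q,q^{-1}]$.
\end{prop}

\begin{proof}
Choose adjacent vertices $1,2$ with $d_1<d_2$, and put $n=-a_{12}$,
$m=-a_{21}$. Define $l\ge1$ by $ld_1<d_2\le(l+1)d_1$. Since
$nd_1=md_2$, we have $n\ge l+1$. Put
\[
w_0=\theta_1\theta_2,\qquad
w_1=\theta_2^{(m-1)}\theta_1\theta_2,\qquad
w_2=\theta_2^{(m)}\theta_1\theta_2-\theta_2^{(m+1)}\theta_1 .
\]
Since $\ell_2(w_0)=v_2^{-m}\theta_1$, formula \eqref{eq:one} shows
that these bar-invariant elements are congruent to $w_0$,
$\tf_2^{\,m-1}w_0$, $\tf_2^{\,m}w_0$ modulo $q^{-1}L$. So they are
canonical basis elements. We compute
\begin{gather*}
r_1(w_0)=v_1^{-n}\theta_2,\qquad
r_1(w_1)=v_2^{-m}[m]_2\,\theta_2^{(m)},\\
r_1(w_2)=(v_2^{-m}[m+1]_2-1)\,\theta_2^{(m+1)},\qquad
r_2(w_2)=v_2w_1 .
\end{gather*}
Each $r_1(w_k)$ has degree at most $-d_2<-ld_1$. By the mirror of
\eqref{eq:one}, the elements $x_k=w_k\theta_1^{(l)}$ $(k=0,1,2)$ and
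$y=\theta_1\theta_2\theta_1$ are canonical. So are
\[
x_3=\theta_2^{(m)}\theta_1^{(l+1)},\qquad
x_4=\theta_2^{(m+1)}\theta_1^{(l+1)},\qquad y'=\theta_1^{(2)} .
\]
We have $x_1\ne x_3$, since the values of $\ep_2$ are $m-1$ and $m$.
Also
\[
\theta_2^{(m)}x_0=x_2+[l+1]_1x_4 .
\]

Take $\zeta$ with $\zeta_2=m(l-1)$ and $\zeta_1\ll0$. Apply
\eqref{eq:act} to the finitely many elements above. A term with
$|x_{(2)}|=\nu$ lies in $q^{k}L(\la,\mu)$, where
$k-\sum_i\nu_id_i\zeta_i$ is bounded independently of $\la,\mu$. So
all terms with $\nu_1>0$ lie in $q^{-1}L(\la,\mu)$. In particular
$x\dia_\zeta y'=x^+y'^-1_\zeta$ for $x=x_1,x_3,\theta_1^{(l+1)}$.

Put $z=(v_2-v_2^{-1})^{-1}=v_2^{-1}+v_2^{-3}+\cdots$. Since
$E_2y^-\eta=[\mu_2+m]_2[2]_1\,y'^-\eta$, for large $\la,\mu$ we get
\[
x^+y^-(\xi\otimes\eta)\equiv x^+\xi\otimes y^-\eta
+z[2]_1v_2^{ml}\,r_2(x)^+\xi\otimes y'^-\eta
\pmod{q^{-1}L(\la,\mu)}.
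\]
For $x=x_0,x_2,x_4$, the element $v_2^{ml}r_2(x)$ equals
$[l+1]_1\theta_1^{(l+1)}$, $v_2x_1$, $x_3$, respectively. We have
$z[2]_1\equiv0$ and $v_2z[2]_1\equiv[2]_1$ modulo $q^{-1}\cO$, because
$d_1<d_2$. Let $c$ be the bar-invariant Laurent polynomial congruent
to $z[2]_1[l+1]_1$ modulo $q^{-1}\cO$. This series has nonnegative
coefficients and degree $(l+1)d_1-d_2\ge0$, so $0\ne
c\in\N[q,q^{-1}]$. The characterization of $\dotB$ now gives
\begin{align*}
x_0\dia_\zeta y&=x_0^+y^-1_\zeta-c\,E_1^{(l+1)}y'^-1_\zeta,\\
x_2\dia_\zeta y&=x_2^+y^-1_\zeta-[2]_1\,x_1^+y'^-1_\zeta,\\
x_4\dia_\zeta y&=x_4^+y^-1_\zeta .
\end{align*}
Therefore
\[
E_2^{(m)}(x_0\dia_\zeta y)=x_2\dia_\zeta y+[l+1]_1\,x_4\dia_\zeta y
+[2]_1\,x_1\dia_\zeta y'-c\;x_3\dia_\zeta y'.\qedhere
\]
\end{proof}

\subsection{Covering algebra $\dotU^\pi$}

Let $\Lambda=\Z[t]/(t^4-1)$. By Theorem~\ref{th:CB}(4), multiplying
each element of $\dotB$ by $1$ or $t$ gives a basis $\dotB^\pi$ of
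$\dotU^\pi$ over $\Z[\pi,q^{\pm1}]$. We use the following theorem of
Fang and He \cite[Theorem~0.2]{FH2}: for any root datum of symmetric
type, the structure constants of multiplication in Lusztig's
canonical basis of the modified quantum group lie in $\N[v,v^{-1}]$.

\begin{theorem}\label{th:pos}
Let the datum be connected and anisotropic. The structure constants
of multiplication in $\dotB^\pi$ all lie in $\N[\pi,q,q^{-1}]$ if and
only if $(a_{ij})$ is symmetric and $p$ is constant.
\end{theorem}

\begin{proof}
The stated positivity is equivalent to the structure constants of
$\dotB$ lying in $\N[t,q^{\pm1}]$.

Suppose that $(a_{ij})$ is symmetric and $p$ is constant. Then all
$v_i$ equal a single $v\in\{q,tq\}$, and $s_i(j)=s_j(i)$, $s_i(i)=1$.
Order $I$, and define a bicharacter by $\phi(i,j)=s_i(j)$ for $i<j$
and $\phi(i,j)=1$ otherwise. Thus $\phi(i,\nu)\phi(\nu,i)=s_i(\nu)$.

For the product $x*y=\phi(|x|,|y|)xy$ on $\f$, the operators
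$x\mapsto\phi(i,|x|)\ell_i(x)$ satisfy Lusztig's product rule with
parameter $v$. So $(\f,*)$ is a scalar extension of Lusztig's
algebra. Its Kashiwara operators differ from ours by a power of $\pi$
on each $\f_\nu$. Hence the two canonical bases agree up to $\pi$. The
same holds for the transpose of $\phi$.

The elements $\phi(\nu,i)E_i1_{\zeta+\nu}$ and
$\phi(i,\nu)F_i1_{\zeta+\nu}$ satisfy Lusztig's relations. They
identify the summand of $\AU$ belonging to $\zeta+\Z[I]$ with a scalar
extension of the corresponding summand of his algebra. On the vectors
$\phi(|y|,|x|)\,x^+\xi\otimes y^-\eta$ of $N(\la,\mu)$ they act by his
coproduct. By uniqueness, $b\dia_\zeta b'$ is one of his basis
elements, up to $\pi$. Moving the base point by $\nu_0$ multiplies
both generators with index $i$ by $\phi(i,\nu_0)$. So a single
identification matches the bases up to $\pi$ on the whole coset.
Positivity now follows from the theorem of Fang and He.

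Conversely, assume positivity. By Proposition~\ref{prop:neg} the
matrix is symmetric, so all $d_i=1$. Consistency then means that $p$
is constant. By Theorem~\ref{th:bar} it suffices to show that every
$G(b)$ is bar-invariant.

Suppose that $y=\ov{G(b)}-G(b)\ne0$, with $b$ of least height, and
choose $i$ with $a=\ep_i(b)\ge1$. By \eqref{eq:lead} we have
$y\in\theta_i^{a+1}\f$. Let $c>a$ be maximal with $y\in\theta_i^c\f$.
We compute degrees in $\f/\theta_i^{c+2}\f$, with respect to the image
of $L$. Since $y$ is a $\Lambda$-combination of canonical basis
elements, its component $y_c$ has degree $0$. So
$\theta_iy\equiv[c+1]_i\theta_i^{(c+1)}y_c$ has degree $c$.

The components $x_k$ of $G(b)$ vanish for $k<a$, and satisfy $x_a\in
L$ and $x_k\in q^{-1}L$ for $k>a$. Hence
\[
\theta_iG(b)\equiv\sum_{k=a}^c[k+1]_i\theta_i^{(k+1)}x_k
\]
has degree less than $c$. Its coordinates in the canonical basis lie
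in $\N[t,q^{\pm1}]$ and become bar-invariant at $t=1$. No
cancellation occurs at $t=1$, so each coordinate has the same degree
in $q$ as its conjugate. Since the matrix of the bar-involution is
constant, $\theta_i\ov{G(b)}$ also has degree less than $c$. Then so
does $\theta_iy$, a contradiction.
\end{proof}

\begin{cor}
The covering canonical basis for $\osp(1|2n)$ has structure constants
in $\N[\pi,q,q^{-1}]$ if and only if $n=1$.
\end{cor}

\end{document}
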